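\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\ALG}{\operatorname{ALG}}
\title{A Short Proof for TCP Acknowledgment with Batch Processing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A processor starts jobs in batches and stays busy until the longest job
of a batch is done. Every batch costs a fee plus its largest flow time.
Lu, Ren, and Liu proved that the best deterministic competitive ratio is
two for equal lengths and between \(2+2\sqrt2\) and five in general, and
that their pending timer has ratio exactly five. We give a short,
self-contained proof of this theorem. Both upper bounds come from one
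packing lemma about a single offline batch, and the constant five
appears as \(2+3\). Both lower bounds for general lengths come from a
one-step identity and the AM--GM inequality.

The packing lemma also improves three of their network bounds for
unrestricted lengths. We obtain \(5\) instead of \(3+2\sqrt2\) for exact
subadditive purchases, \(3\alpha+5\) instead of \(3\alpha+6\) for a
mobile server with instantaneous ratio \(\alpha\), and \(5k\) instead of
\((3+2\sqrt2)k\) for \(k\) facilities.
\end{abstract}

\section{Introduction}
A baker loads several trays into an oven and takes each one out when it
is ready. Nothing new goes in until the oven is empty, and every firing
costs fuel. Holding an order back may save a firing. Loading a slow tray
may delay an order that has not yet been placed.

Lu, Ren, and Liu~\cite{source} study this tradeoff as TCP acknowledgment
with batch processing. Their central theorem
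\cite[Theorem~3.4]{source} concerns the objective that charges each
batch a fee \(K\) and its maximum flow time. Their algorithm, the
\emph{pending timer}, launches everything once the processor is free and
the oldest job has waited for \(K\) plus the longest pending length.

\paragraph{Who pays for a blocked batch?}
The difficulty is that a batch can wait long after its timer expires.
The proof in~\cite{source} lower-bounds the optimum by a union of
intervals and assigns the timer's batches to the components of that
union. Within a component it distinguishes the first, interior, and last
batches. It also tracks each batch's excess wait and moves one such
excess to the preceding component. We avoid these steps with one
observation. Blocked or not, the \emph{whole} wait of a batch is at most
\(K+p_j\), where \(p_j\) is the length of a job in that batch or the one
before. We charge the wait to the offline batch containing this job.

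\paragraph{Our contributions.}
\begin{itemize}
\item \emph{A simpler proof.} We prove every assertion of
\cite[Theorem~3.4]{source}, with the same algorithm and constants. The
proof uses no outside result.
\item \emph{Better network bounds.} The same lemma gives ratio \(5\) for
rooted aggregation, \(3\alpha+5\) for mobile service, and \(5k\) for
facilities. The first bound shows that five is attainable on lines and
joint replenishment trees, as asked in \cite[Section~7]{source}.
\end{itemize}
We do not revisit the other results of~\cite{source}, which concern
total flow, offline algorithms, bounded spread, polynomial-time Steiner
purchases, and the facility lower bound.

\paragraph{Our techniques.}
\begin{itemize}
\item \emph{Packing with a lag.} Suppose that each online charge is
justified by a job released at most \(m\) launches earlier. Among the
charges sent to an offline batch of cost \(H\), all but the last \(m\)
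fit disjointly in a time interval of length \(H\). That batch therefore
pays at most \((m+1)H\). Fees and lengths have lag one, waits have lag
two, and equal lengths allow lag zero.
\item \emph{One step of the adversary.} We let each job's length equal
its release time, so that its online cost is exactly the next release
time. Comparing two consecutive prefixes then replaces the truncated
geometric sums and the case analysis of limiting growth rates
in~\cite{source}. The same inequality shows that five is tight for the
timer, without computing the timer's schedule.
\end{itemize}

\paragraph{Related works.}
Dooly, Goldman, and Scott~\cite{tcp} proved the optimal ratio two for
acknowledgments that take no time. Lu, Ren, and Liu~\cite{subadditive}
extended the maximum-wait timer to subadditive costs, and Lu et
al.~\cite{osdmax} treated a mobile server. No processor is occupied in
those models.

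The only earlier proof of Theorem~\ref{thm:main} that we know is the one
in~\cite{source}, and we owe it several ideas. These are the timer, the
view of \(K+p_j\) as an interval ending at a release, and the
adversary's plan of long jobs followed by one short job. The idea of
packing all but the last two intervals occurs in its analysis of mobile
service \cite[Lemma~G.2]{source}, for occupied intervals inside a
component. Its equal-length arguments were already short. We recover the
upper bound as lag zero and repeat the lower bound for completeness. Our
use of a bounded ratio that cannot keep growing adapts the folklore
lower bound for online bidding, as presented by Chrobak, Kenyon, Noga,
and Young~\cite{bidding}.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes the model, and Section~\ref{sec:tcp}
contains the entire proof of the main theorem.
Sections~\ref{sec:rooted}--\ref{sec:facility} derive the network bounds.
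Section~\ref{sec:conclusion} lists two open questions.

\section{Preliminaries}\label{sec:prelim}
\paragraph{Jobs and launches.}
An input is a finite set of jobs. Job \(j\) appears at time \(r_j\ge0\)
with a known length \(p_j>0\). Put \(P(B)=\max_{j\in B}p_j\) and
\(P(\varnothing)=0\). A free processor may launch any nonempty set \(B\)
of \emph{pending} jobs, meaning released and not yet started. A launch
at time \(s\) keeps the processor busy during \([s,s+P(B))\) and gives
each \(j\in B\) the flow time \(s-r_j+p_j\). A running batch cannot be
changed. Jobs released at \(s\) are seen before a launch at \(s\).

\paragraph{The objective.}
Write \(M(B,s)=\max_{j\in B}(s-r_j+p_j)\). In TCP acknowledgment this
launch costs \(K+M(B,s)\) for a fixed fee \(K>0\), and a schedule pays
the sum over its launches. An online algorithm is not told when the
input ends and must eventually launch every job. We denote its cost by
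\(\ALG\) and the least offline cost by \(\OPT\). The algorithm is
\(R\)-competitive if \(\ALG\le R\OPT\) on all inputs.

\section{TCP acknowledgment with batch processing}\label{sec:tcp}
The pending timer launches the whole pending set \(A\) at the first
moment when the processor is free and the oldest job of \(A\) has waited
at least the \emph{threshold} \(K+P(A)\).

\begin{theorem}[TCP, sum of batch maxima~\cite{source}]\label{thm:main}
Fix \(K>0\).
\begin{enumerate}
\item[(a)] The pending timer is \(5\)-competitive. It is
\(2\)-competitive when all lengths are equal.
\item[(b)] For unrestricted lengths, every deterministic algorithm has
ratio at least \(2+2\sqrt2\), and the pending timer has ratio at least
\(5\).
\item[(c)] For a common length \(p\), even if it is known in advance,
every deterministic algorithm has ratio at least \(2\).
\end{enumerate}
The lower bounds remain valid if an additive constant is allowed.
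\end{theorem}

\subsection{One offline batch and the pending timer}

\begin{lemma}[Packing]\label{lem:pack}
Fix \(K\ge0\), an integer \(m\ge0\), times \(\tau_1<\dots<\tau_q\), and
charges \(0\le x_i\le\tau_i-\tau_{i-1}\), where \(\tau_i=-\infty\) for
\(i\le0\). Call job \(j\) a \emph{witness} for \(i\) if
\[
 x_i\le K+p_j\qquad\text{and}\qquad \tau_{i-m}\le r_j\le\tau_i .
\]
If a batch \(S\) is launched at time \(t\), the charges with a witness
in \(S\) sum to at most \((m+1)(K+M(S,t))\). In particular, for TCP with
fee \(K\), if every index has a witness then
\(\sum_i x_i\le(m+1)\OPT\).
\end{lemma}
\begin{proof}
Let \(H=K+M(S,t)\). Every \(j\in S\) satisfies \(r_j\le t\) and
\(r_j-K-p_j\ge t-H\). Consider only indices with a witness in \(S\).
Each has \(x_i\le H\) and \(\tau_i-x_i\ge t-H\), and the largest one,
\(\ell\), has \(\tau_{\ell-m}\le t\). The indices \(i>\ell-m\)
contribute at most \(mH\). For the others, the intervals
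\((\tau_i-x_i,\tau_i]\) are disjoint and lie in \([t-H,t]\), so they
contribute at most \(H\). Summing over the batches of an optimal
schedule gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let the timer launch \(B_1,\dots,B_q\) at times \(s_1<\dots<s_q\). Let
\(a_i\) be the oldest release in \(B_i\), and put \(w_i=s_i-a_i\) and
\(d_i=K+P(B_i)\). Set \(B_0=\varnothing\), \(d_0=0\), and
\(s_0=-\infty\). Batch \(i\) costs at most \(d_i+w_i\). Each launch
empties the pending set, so the jobs of \(B_i\) are released in
\((s_{i-1},s_i]\) and \(w_i\le s_i-s_{i-1}\). Moreover,
\begin{equation}\label{eq:timer}
 d_i\le w_i\le\max\{d_{i-1},d_i\}.
\end{equation}
The left inequality is the launch rule. For the right one, the previous
batch starts before \(a_i\) and lasts at most \(d_{i-1}\), while the
threshold never exceeds \(d_i\) as \(B_i\) accumulates. Thus neither can
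delay the launch beyond \(a_i+\max\{d_{i-1},d_i\}\).

Apply Lemma~\ref{lem:pack} twice with \(\tau_i=s_i\):
\begin{center}
\begin{tabular}{@{}ccll@{}}
\toprule
Charge \(x_i\) & Lag \(m\) & Witness & Conclusion\\
\midrule
\(d_i\) & \(1\) & a longest job of \(B_i\) & \(\sum_i d_i\le2\OPT\)\\
\(w_i\) & \(2\) & a longest job of \(B_{i-1}\cup B_i\)
  & \(\sum_i w_i\le3\OPT\)\\
\bottomrule
\end{tabular}
\end{center}
Adding the two rows gives \(\ALG\le5\OPT\).

If all lengths equal \(p\), then \eqref{eq:timer} gives
\(w_i=d_i=K+p\), and hence \(a_{i+1}-a_i>K+p\). Apply the lemma with
\(m=0\), \(\tau_i=a_i\), \(x_i=K+p\), and an oldest job of \(B_i\) as
witness. This gives \(\ALG\le2q(K+p)\le2\OPT\).
\end{proof}

\subsection{A new job after every launch}
Throughout this subsection, fix a deterministic algorithm and constants
\(R,\beta\ge0\) such that \(\ALG\le R\OPT+\beta\) on all admissible
inputs. Let \(T_i\) be the time at which it launches job \(i\) on the
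input consisting of jobs \(1,\dots,i\). Further jobs will be released
strictly after \(T_i\). They cannot affect that launch, so every job
forms its own online batch.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Set \(r_1=K\), \(p_i=r_i\), and \(r_{i+1}=T_i+K\). Then
\(r_i\to\infty\). In any schedule the flow of such a job equals its
launch time, so job \(i\) costs the algorithm \(K+T_i=r_{i+1}\).

After job \(n\ge2\), end the input with a job of length \(K\) released
at \(z=\max\{r_{n+1},2r_n\}\). Offline can launch the first \(n\) jobs
at \(r_n\), finish them at \(2r_n\), and launch the last job at \(z\).
Thus \(\OPT\le r_n+3K\). The online processor is busy until
\(T_n+r_n\), so the last job costs it at least
\(K+T_n+r_n-z=\min\{r_n,r_{n+1}-r_n\}\). Therefore
\[
 r_2+\dots+r_{n+1}+\min\{r_n,r_{n+1}-r_n\}\le R(r_n+3K)+\beta .
\]
Put \(u_n=(r_2+\dots+r_{n-1})/r_n\ge0\) and \(y_n=r_{n+1}/r_n-1>0\).
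Dividing by \(r_n\) gives
\begin{equation}\label{eq:ratio}
 2+u_n+y_n+\min\{1,y_n\}\le R+o(1).
\end{equation}
In particular both sequences are bounded. Their definitions give
\(u_{n+1}=(u_n+1)/(1+y_n)\), that is,
\[
 u_{n+1}-u_n=\frac{1-u_ny_n}{1+y_n}.
\]
Fix \(0<\theta<1\). If \(u_ny_n\le\theta^2\) held for all large \(n\),
these increments would exceed a positive constant and \(u_n\) would be
unbounded. So \(u_ny_n>\theta^2\) for infinitely many \(n\). At those
indices AM--GM gives
\[
 u_n+2y_n\ge2\sqrt2\,\theta\qquad\text{and}\qquad
 u_n+y_n+1\ge2\theta+1 .
\]
Substituting in \eqref{eq:ratio} and letting \(\theta\to1\) yields
\(R\ge2+\min\{2\sqrt2,3\}=2+2\sqrt2\).

The pending timer makes job \(n\) wait at least \(p_n=r_n\), so it has
\(y_n\ge1\) for every \(n\). The minimum in \eqref{eq:ratio} is then
\(1\), and the second AM--GM bound gives \(R\ge5\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c), following~\cite{source}]
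Let \(d=K+p\) and \(0<\varepsilon<d\). Release \(n\ge2\) jobs, with
\(r_1=0\) and \(r_{i+1}=T_i+\varepsilon\). Then
\[
 \ALG=\sum_{i=1}^n(d+T_i-r_i)\ge n(d-\varepsilon)+r_n
     \ge(1-\varepsilon/d)(nd+r_n).
\]
Offline can launch everything at \(r_n\) for \(d+r_n\). It can also
launch jobs \(1,2\) at \(r_2\) and each later job on arrival, for
\((n-1)d+r_2\). The latter schedule is feasible because
\(r_{i+1}-r_i=T_i-T_{i-1}\ge p\) for \(i\ge2\). Adding the two costs
gives \(2\OPT\le nd+r_n+r_2\). Letting \(n\to\infty\) and then
\(\varepsilon\to0\) proves \(R\ge2\).
\end{proof}

This completes the proof of the main theorem. The remaining sections
are applications of Lemma~\ref{lem:pack}.

\section{Rooted aggregation}\label{sec:rooted}
Replace the fee for launching \(B\) by a purchase cost \(c(B)\), where
\(c\) is monotone and subadditive with \(c(\varnothing)=0\). We assume
that the algorithm can evaluate \(c\) on pending sets and buy at that
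price. An example is the weight of the subtree joining the jobs of \(B\)
to the root of a tree. It covers line aggregation, joint replenishment,
and multi-level aggregation.

\begin{theorem}[Rooted purchases]\label{thm:rooted}
The timer with threshold \(c(A)+P(A)\) is \(5\)-competitive.
\end{theorem}

We prove a form that also applies to facilities. Let \(h\) be monotone
and subadditive with \(h(\varnothing)=0\). Run the timer with threshold
\(h(A)\), and keep the notation of Section~\ref{sec:tcp} with
\(d_i=h(B_i)\).

\begin{lemma}\label{lem:split}
Suppose that serving \(B_i\) occupies the processor for at most \(d_i\)
time units. Suppose also that each batch \(S\) of an optimal schedule
has a network cost \(K_S\) with \(h(A)\le K_S+P(A)\) for all
\(A\subseteq S\). Then \(\sum_i(d_i+w_i)\le5\OPT\).
\end{lemma}
\begin{proof}
The proof of \eqref{eq:timer} used only the occupation bound and
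monotonicity of the threshold, so it still applies. Let \((m,x_i,A_i)\)
be either \((1,d_i,B_i)\) or \((2,w_i,B_{i-1}\cup B_i)\). In both cases
\(x_i\le h(A_i)\le\sum_S h(A_i\cap S)\). We can thus split
\(x_i=\sum_S x_{i,S}\) with \(0\le x_{i,S}\le h(A_i\cap S)\).

Fix \(S\), launched at \(t\), and apply Lemma~\ref{lem:pack} to the
charges \(x_{i,S}\), with \(K=K_S\) and \(\tau_i=s_i\). Whenever
\(x_{i,S}>0\), a longest job of \(A_i\cap S\) is a witness. Hence
\(\sum_i x_{i,S}\le(m+1)(K_S+M(S,t))\). Sum over \(S\) and over the two
cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rooted}]
The function \(h=c+P\) satisfies the hypotheses with \(K_S=c(S)\), and
batch \(i\) costs at most \(d_i+w_i\).
\end{proof}

\section{Online service with delay}\label{sec:osd}
Now jobs have locations in a metric space. At each launch a server
walks, in zero time, from its current position through the locations of
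the chosen jobs. It pays the length of the walk in place of the fee, and
may leave other jobs at those locations pending. In the
\emph{instantaneous} version there is no occupation, and each service
pays its walk plus its largest waiting time~\cite{osdmax}.

\begin{theorem}[Mobile service]\label{thm:osd}
An \(\alpha\)-competitive instantaneous algorithm yields a
\((3\alpha+5)\)-competitive algorithm with batch processing.
\end{theorem}
\begin{proof}
Simulate the instantaneous algorithm. Let \(N_V\) be its movement and
\(W_V\) its sum of maximum waits. An optimal physical schedule is also
an instantaneous schedule of no greater cost, so
\(N_V+W_V\le\alpha\OPT\). When the simulation serves job \(j\), at time
\(r_j+e_j\), hand \(j\) to a pending timer with \(K=0\). At each launch,
replay in order all simulated moves not yet executed, as
in~\cite{source}. This visits every job in the batch and costs at most
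\(N_V\) overall.

Define \(B_i,s_i,d_i,w_i\) for this timer, with waits measured from the
handover times. Each simulated service lies within one \(B_i\), so
\(E=\sum_i\max_{j\in B_i}e_j\le W_V\). Also
\(\ALG\le N_V+E+\sum_i(d_i+w_i)\).

Fix a longest job \(j_i\) in each \(B_i\). Use \(j_i\) as the witness
for \(d_i\), and the longer of \(j_{i-1},j_i\) for \(w_i\) (just \(j_1\)
when \(i=1\)). The conditions of Lemma~\ref{lem:pack} hold with
\(\tau_i=s_i\) and \(m=1,2\) respectively, except that
\(\tau_{i-m}\le r_j\) weakens to \(\tau_{i-m}\le r_j+e_j\). That
condition was used only to obtain \(\tau_{\ell-m}\le t\). The packed
intervals now lie in \([t-H,t+e_j]\), where \(j\in S\) is the witness
for \(\ell\), so the bound for \(S\) grows by \(e_j\). Different offline
batches use different jobs among \(j_1,\dots,j_q\), and these additions
total at most \(E\). Therefore \(\sum_i d_i\le2\OPT+E\) and
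\(\sum_i w_i\le3\OPT+E\), which gives
\(\ALG\le N_V+3W_V+5\OPT\le(3\alpha+5)\OPT\).
\end{proof}

\section{Facility location with delay}\label{sec:facility}
Finally, let \(k\) sites share the processor. A launch of \(B\) chooses
one site \(f\) and pays \(g_f(B)=o_f+\sum_{j\in B}c_{fj}\) in place of
the fee. The opening and connection costs are nonnegative, and
\(c_{fj}\) is known when \(j\) arrives.

\begin{theorem}[Facilities]\label{thm:facility}
There is a deterministic \(5k\)-competitive algorithm.
\end{theorem}
\begin{proof}
Minimize over partitions of \(A\) among the sites to define
\[
 h(A)=\min_{(A_f)}\ \sum_{f:A_f\ne\varnothing}
       \bigl(g_f(A_f)/k+P(A_f)\bigr).
\]
Deleting jobs from a partition shows that \(h\) is monotone, and merging
two partitions site by site shows that it is subadditive. Run the timer
with threshold \(h\). When it selects \(B_i\), launch the parts of a
minimizing partition back to back, forming a round as in~\cite{source}.
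Later arrivals wait for the next round.

The round's duration \(D_i\) is the sum of the parts' longest lengths,
so \(D_i\le d_i\). Its sites cost \(k(d_i-D_i)\), and each of its at
most \(k\) launches has maximum flow at most \(w_i+D_i\). The round thus
costs at most \(k(d_i+w_i)\). If offline launches \(S\) at site \(f\),
then \(h(A)\le g_f(S)+P(A)\) for all \(A\subseteq S\).
Lemma~\ref{lem:split} completes the proof.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}
A batch's fee and length are witnessed by one of its own jobs, which
costs two copies of the optimum. Its wait may need a witness from one
launch earlier, which costs three.

\paragraph{Is five optimal?}
The gap between \(2+2\sqrt2\) and five is still open.
Lemma~\ref{lem:pack} never uses the fact that offline batches cannot
overlap, whereas the adversary must respect it when choosing \(z\). Can
another algorithm exploit that restriction?

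\paragraph{What if purchases are approximate?}
Theorem~\ref{thm:rooted} needs exact prices. Can ratio five be reached
in polynomial time for Steiner purchases in a general graph, where
\cite{source} achieves \(3+2\sqrt2\)?

\section*{Declaration of AI Use}
This paper, including its proofs, was prepared by Claude, an AI system.

\end{document}
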